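\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\bb}{\mathbf b}
\allowdisplaybreaks

\begin{document}

\title[Integral Points and $n+1$ Divisors through a Point]{Integral Points and $n+1$ Divisors through a Point: A Short Proof via the Subspace Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\ {\it Mathematics Subject Classification}: Primary 11J87; Secondary 11G35 and 11D61}

\begin{abstract}
Wang and Xiao proved the degeneracy of integral points on an $n$-dimensional projective variety with respect to $n+1$ numerically equivalent ample divisors, of top self-intersection greater than one, that meet transversally at their only common point. Their proof applies the Ru--Vojta theorem on a blowup. We deduce the result directly from Schmidt's Subspace Theorem, using $n+1$ monomial bases of one space of sections. The argument needs no blowup and no $\beta$-constants. It also shows that the divisors need not be reduced, irreducible or base point free.
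\end{abstract}

\maketitle
\baselineskip=16truept

\section{Introduction and Main Theorem}\label{sec:intro}
\subsection{Introduction}
Many degeneracy theorems for integral points come from the Subspace Theorem of Schmidt and Schlickewei. Vojta gave it the following form.

\begin{theorem}[{\cite{Voj89}; see \cite[Theorem 7.1A]{Lev09}}]\label{subspace}
Let $H_1,\ldots,H_q$ be hyperplanes in $\mathbb P^{r-1}$ over a number field $k$. There is a finite union of hyperplanes $\Lambda$, depending only on $H_1,\ldots,H_q$, with the following property. For every number field $K\supset k$, every finite set $S$ of places of $K$ containing the archimedean ones, and every $\varepsilon>0$, all but finitely many $x\in\mathbb P^{r-1}(K)\setminus\Lambda$ satisfy
\[
\sum_{v\in S}\max_J\sum_{j\in J}\lambda_{H_j,v}(x)\le (r+\varepsilon)h(x).
\]
The maximum is over the sets $J$ for which the linear forms defining $H_j$, $j\in J$, are linearly independent.
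\end{theorem}

Here $\lambda_{H_j,v}$ is a Weil function and $h$ is the logarithmic height; see Section~\ref{heights}.

Corvaja and Zannier \cite{CZ02} proved Siegel's theorem by applying the Subspace Theorem to a large space of functions, with a basis chosen separately at each place. In \cite[Corollary 1.2]{CZ06} they treated three numerically equivalent curves through a point of a surface. Their method, developed further by Levin \cite{Lev09} and Autissier \cite{Aut11}, led to the general inequality of Ru and Vojta \cite{RV20} for properly intersecting divisors. From that inequality Wang and Xiao obtained the following extension of the surface result.

\begin{theorem}[{\cite[Theorem 1.11]{WX26}}]\label{WX}
On an $n$-dimensional projective variety $X$ over a number field $k$, consider reduced, irreducible, base point free divisors $D_1,\ldots,D_{n+1}$ in the numerical class of an ample divisor $D$ with $D^n>1$. Suppose that they have exactly one common point, and that any $n$ of them intersect transversally there. Then some proper Zariski-closed subset of $X$ contains all but finitely many points of each set of $(\sum_i D_i,S)$-integral points in $X(k)$.
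\end{theorem}

This is the main theorem proved in \cite{WX26}, and it is the subject of this note. The other main results stated there are arithmetic counterparts of theorems in \cite{WX25}, which extend work of Huang, Levin and Xiao \cite{HLX}; we neither use nor reprove them. One of them, \cite[Theorem 1.7]{WX26}, replaces transversality by proper intersection and a condition on $\beta$-constants.

The proof of Theorem~\ref{WX} in \cite{WX26} blows up the common point, chooses a big and nef divisor on the blowup, and estimates its $\beta$-constants along the exceptional divisor and the strict transforms. It then invokes the Ru--Vojta theorem, which in turn is derived from the Subspace Theorem through Autissier's weighted filtrations and his concavity theorem. We replace all of these steps by writing down the required bases.

\subsection{Main Theorem}
Varieties are geometrically integral and divisors are Cartier. Points of intersection are counted over $\bar k$, so a unique common point is $k$-rational. By Nakayama's lemma, the next definition agrees with the one by tangent spaces in \cite{WX26}.

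\begin{definition}
Effective divisors $D_1,\ldots,D_n$ on an $n$-dimensional variety $X$ intersect transversally at $Q$ if $X$ is smooth at $Q$ and their local equations generate the maximal ideal of $\mathcal O_{X,Q}$.
\end{definition}

We prove the following statement, which contains Theorem~\ref{WX}.

\begin{theorem}\label{main}
Let $X$ be a projective variety of dimension $n\ge1$ over a number field $k$, and let $D$ be an ample divisor with $D^n>1$. Let $D_1,\ldots,D_{n+1}$ be effective divisors numerically equivalent to $D$. Suppose that they have exactly one common point $Q$, and that any $n$ of them intersect transversally at $Q$. Then there is a proper Zariski-closed subset $Z\subset X$ with the following property. For every number field $K\supset k$, every finite set $S$ of places of $K$ containing the archimedean ones, and every set $\mathcal R\subset X(K)$ of $(\sum_iD_i,S)$-integral points, $\mathcal R\setminus Z$ is finite.
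\end{theorem}

\begin{remark}
The Ru--Vojta theorem requires the local equations of the divisors to form regular sequences at all points of intersection. Our proof needs no such condition away from $Q$. In particular, $X$ need not be Cohen--Macaulay.
\end{remark}

The idea is as follows. Let $s_i$ be the section defining $D_i$. At an integral point of height $h$, every monomial of degree $N$ in the $s_i$ has proximity about $Nh$, which is the borderline value for the Subspace Theorem. Up to coefficients of bounded degree, these monomials span the sections that vanish to order $N$ at $Q$. Modulo those, the sections of slightly smaller order are spanned by monomials in \emph{any} $n$ of the $s_i$. So at each place we may leave out the largest $s_i$, and this beats the borderline unless the point is extremely close to $Q$. A Liouville inequality rules that out when $D^n>1$.

Several ingredients have precedents. The use of bases depending on the place is the method of \cite{CZ02}. Auxiliary functions defined by conditions at points appear in \cite{CLZ09}, and monomials in $S$-units play a similar neutral role in \cite{CZ05}. The Liouville inequality is standard (compare \cite{MR16}), and Garcia-Fritz and Pasten \cite{GFP} have derived degeneracy from poor approximation to the intersection of the boundary components. The spanning statement is an elementary analogue of Skoda's division theorem.

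\subsection{Applications}
Theorem~\ref{main} gives the result on families of unit equations in \cite[Theorem 1.15]{WX26}, which for $n=2$ is due to Corvaja and Zannier \cite{CZ06,CZ10}. We state it in the case where the hypersurface is irreducible.

\begin{corollary}\label{unit}
Let $f_1,\ldots,f_{n+1}\in k[x_0]$ have the same degree $d\ge1$ and no common zero. Let $Y\subset\mathbb A^{n+1}$ be the hypersurface
\begin{equation}\label{uniteq}
f_1(x_0)x_1+\cdots+f_n(x_0)x_n=f_{n+1}(x_0).
\end{equation}
There is a proper Zariski-closed subset of $Y$ that contains, for each $S$, all but finitely many solutions of \eqref{uniteq} in $\mathcal O_{k,S}\times(\mathcal O_{k,S}^*)^n$.
\end{corollary}

Section~\ref{Preliminary} collects the standard facts that we use. Theorem~\ref{main} is proved in Section~\ref{ProofMain}, and Corollary~\ref{unit} in Section~\ref{Application}.

\section{Preliminary}\label{Preliminary}

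\subsection{Heights and Integral Points}\label{heights}
Let $X$ be a projective variety over $k$, let $K\supset k$ be a number field with set of places $M_K$, and let $S\subset M_K$ be a finite set containing the archimedean places. Absolute values are normalized to satisfy the product formula. Implied constants may depend on all the data except the variable point $P\in X(K)$.

For a divisor $G$, put $H^0(G)=H^0(X,\mathcal O_X(G))$. We write $\lambda_{G,v}$ for a Weil function, $m_{G,S}=\sum_{v\in S}\lambda_{G,v}$ for the proximity function, and $h_G$ for the height. For $0\ne f\in H^0(G)$, put $\lambda_{f,v}=\lambda_{\dv(f),v}$. Away from the divisors involved, these functions have the following properties; see \cite[Chapter 1]{Voj87} and, for (b), \cite[Theorem 2.1]{Sil87}.

\begin{enumerate}
\item[(a)] We have $\sum_{v\in M_K}\lambda_{f,v}=h_G+O(1)$. Up to bounded terms that vanish for almost all $v$, we have $\lambda_{f,v}\ge0$ and $\lambda_{fg,v}=\lambda_{f,v}+\lambda_{g,v}$, and also $\lambda_{f,v}-\lambda_{g,v}=-\log|f/g|_v$ when $f,g\in H^0(G)$.
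\item[(b)] Let $\mathscr I$ be the ideal sheaf of an intersection $\bigcap_iD_i$ of effective divisors. If $f$ is a section of $\mathscr I^m(G)$, then $\lambda_{f,v}\ge m\min_i\lambda_{D_i,v}-O(1)$.
\item[(c)] If $D$ is ample, then $h_D$ is unbounded on every infinite subset of $X(K)$. If moreover $G\equiv D$, then $h_G=h_D+o(h_D)$ as $h_D\to\infty$.
\end{enumerate}

For $G$ effective, a set $\mathcal R\subset X(K)\setminus\Supp G$ is \emph{$(G,S)$-integral} if there are constants $c_v$, almost all zero, such that $\lambda_{G,v}\le c_v$ on $\mathcal R$ for all $v\notin S$. If $G=\sum_iD_i$ with each $D_i$ effective, then (a) gives
\begin{equation}\label{integral}
m_{D_i,S}(P)=h_{D_i}(P)+O(1)\qquad(P\in\mathcal R).
\end{equation}

\subsection{Linear Systems}
We use Theorem~\ref{subspace} in its usual form for linear systems (cf.\ \cite[Theorem 2.10]{RV20}). We include the deduction to keep track of the exceptional set.

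\begin{lemma}\label{linear}
Let $A$ be a divisor on $X$, and let $\mathcal B_1,\ldots,\mathcal B_p$ be bases of a subspace $V\subset H^0(A)$ of dimension $r\ge2$. There is a proper Zariski-closed subset $Z_0\subset X$, independent of $K$ and $S$ and containing the zeros of all members of these bases, such that
\[
\sum_{v\in S}\max_i\sum_{f\in\mathcal B_i}\lambda_{f,v}(P)\le(r+1)h_A(P)+O(1)\qquad(P\in X(K)\setminus Z_0).
\]
\end{lemma}

\begin{proof}
Let $\phi:X\dashrightarrow\mathbb P^{r-1}$ be given by $\mathcal B_1$, so that nonzero sections $f\in V$ correspond to hyperplanes $H_f$. Apply Theorem~\ref{subspace} to the $H_f$ with $f\in\bigcup_i\mathcal B_i$, taking $\varepsilon=1$. Add these hyperplanes to $\Lambda$; the finitely many exceptions can then be absorbed in a term $O(1)$. Let $Z_0$ be the union of the zero sets of the sections corresponding to the hyperplanes in $\Lambda$ and their conjugates. With $\mu_v=\min_{f\in\mathcal B_1}\lambda_{f,v}(P)$, property (a) gives
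\[
\lambda_{f,v}(P)=\lambda_{H_f,v}(\phi(P))+\mu_v+O(1),\qquad
h_A(P)=h(\phi(P))+\sum_{v\in M_K}\mu_v+O(1).
\]
The sum in the lemma is therefore at most $(r+1)h(\phi(P))+r\sum_{v\in S}\mu_v+O(1)$. By the positivity in (a), this is at most $(r+1)h_A(P)+O(1)$.
\end{proof}

\subsection{Ample Divisors}
Let $D$ be ample and $n=\dim X$. The asymptotic Riemann--Roch formula reads $\dim H^0(mD)=D^nm^n/n!+O(m^{n-1})$. To deal with numerical equivalence we use Fujita's uniform version of Serre vanishing.

\begin{theorem}[{\cite{Fuj83}; see \cite[Theorem 1.4.35]{Laz04}}]\label{Fujita}
For every coherent sheaf $\mathscr F$ on $X$ there is an integer $c\ge1$ such that $H^1(X,\mathscr F(G))=0$ whenever $G-cD$ is nef. In particular, this holds whenever $G\equiv eD$ with $e\ge c$.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{ProofMain}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s_i\in H^0(D_i)$ define $D_i$, let $\mathscr I$ be the ideal sheaf of the reduced point $Q$, and let $\mathfrak m=\mathscr I_Q$. By hypothesis the $s_i$ generate $\mathscr I$, and any $n$ of them are local parameters at $Q$ after the line bundles are trivialized there. For $\bb\in\mathbb Z_{\ge0}^{n+1}$ write
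\[
|\bb|=\sum_i b_i,\qquad s^{\bb}=\prod_i s_i^{b_i},\qquad D_{\bb}=\sum_i b_iD_i.
\]

\medskip

\noindent{\bf Claim:} There is an integer $c\ge1$ with the following two properties.
\begin{enumerate}
\item[(i)] If $G\equiv eD$ with $e\ge c$, then some section in $H^0(G)$ is nonzero at $Q$.
\item[(ii)] Let $N\ge0$ and $A=(N+c)D$, and let $V_m\subset H^0(A)$ be the space of sections vanishing to order at least $m$ at $Q$. Then $V_N=\sum_{|\bb|=N}s^{\bb}H^0(A-D_{\bb})$.
\end{enumerate}

\medskip

We first deduce the theorem from the claim.

\medskip

\noindent{\it The Liouville inequality.}
Vanishing to order at least $\ell+1$ at $Q$ imposes at most $\binom{\ell+n}{n}\sim\ell^n/n!$ linear conditions on $H^0(\ell D)$. Since $D^n>1$, we can fix $\ell\ge1$ and a nonzero $\sigma\in H^0(\ell D)$ that satisfies them. By (a) and (b),
\begin{equation}\label{liouville}
\sum_{v\in S}\min_i\lambda_{D_i,v}(P)\le\frac{\ell}{\ell+1}\,h_D(P)+O(1)\qquad\text{whenever }\sigma(P)\ne0.
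\end{equation}

\medskip

\noindent{\it The bases.}
For a positive integer $t$, put
\[
M=2n(\ell+1)t,\qquad N=M+t,\qquad A=(N+c)D,
\]
and let $r=\dim V_M$ and $\rho=\dim V_M/V_N$. By (ii), $V_N$ has a basis $\mathcal C$ whose members have the form $s^{\bb}g$ with $|\bb|=N$. By (i), for each $\bb$ with $|\bb|<N$ we can choose $g_{\bb}\in H^0(A-D_{\bb})$ with $g_{\bb}(Q)\ne0$. For $1\le i\le n+1$, set
\[
\mathcal T_i=\{s^{\bb}g_{\bb}\ :\ M\le|\bb|<N,\ b_i=0\}\subset V_M.
\]
Taking germs at $Q$ embeds $V_M/V_N$ in $\mathfrak m^M/\mathfrak m^N$. The $s_j$ with $j\ne i$ are local parameters and the $g_{\bb}$ are units at $Q$, so $\mathcal T_i$ maps to a basis of $\mathfrak m^M/\mathfrak m^N$. Hence each $\mathcal B_i=\mathcal C\cup\mathcal T_i$ is a basis of $V_M$, and
\[
\rho=\sum_{m=M}^{N-1}\binom{m+n-1}{n-1}\ge\frac{t^n}{(n-1)!}.
\]
On the other hand $r\le\dim H^0(A)=O(t^n)$ and $N=O(t)$. We can therefore fix $t$ so large that $r\ge2$ and
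\begin{equation}\label{choice}
\rho t>cr+N+c.
\end{equation}
Let $Z_0$ be given by Lemma~\ref{linear} for $\mathcal B_1,\ldots,\mathcal B_{n+1}$, and put $Z=Z_0\cup\{\sigma=0\}$. This set does not depend on $K$, $S$ or $\mathcal R$.

\medskip

\noindent{\it The estimate.}
Suppose that $\mathcal R\setminus Z$ is infinite, and let $P$ run through a sequence in it with $h:=h_D(P)\to\infty$. By \eqref{integral} and (c), we have $m_{D_j,S}(P)=h+o(h)$ for every $j$. Each of the $r-\rho$ members of $\mathcal C$ is divisible by a monomial of degree $N$, so
\begin{equation}\label{neutral}
\sum_{v\in S}\sum_{f\in\mathcal C}\lambda_{f,v}(P)\ge(r-\rho)Nh+o(h).
\end{equation}
The monomials in $\mathcal T_i$ have total degree at least $\rho M$, and by symmetry this degree is shared equally among the $s_j$ with $j\ne i$. At each place, choose $i$ so that $\lambda_{D_i,v}(P)$ is smallest. Using \eqref{liouville}, we get
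\begin{align}\label{gain}
\sum_{v\in S}\max_i\sum_{f\in\mathcal T_i}\lambda_{f,v}(P)
&\ge\frac{\rho M}{n}\sum_{v\in S}\Big(\sum_{j=1}^{n+1}\lambda_{D_j,v}(P)-\min_j\lambda_{D_j,v}(P)\Big)-O(1)\notag\\
&\ge\frac{\rho M}{n}\Big(n+\frac1{\ell+1}\Big)h+o(h)\ =\ \rho(N+t)h+o(h).
\end{align}
Add \eqref{neutral} and \eqref{gain}, and apply Lemma~\ref{linear}:
\[
(rN+\rho t)h\le(r+1)(N+c)h+o(h).
\]
Thus $\rho t\le cr+N+c$, contrary to \eqref{choice}. So $\mathcal R\setminus Z$ is finite.

\medskip

\noindent{\it Proof of the claim.}
The sections $s_1,\ldots,s_n,s_{n+1}^2$ also generate $\mathscr I$: the first $n$ do so at $Q$, and they have no other common zero with $s_{n+1}^2$. They give an exact sequence
\[
0\longrightarrow\mathscr K\longrightarrow\bigoplus_{j=1}^n\mathcal O_X(-D_j)\oplus\mathcal O_X(-2D_{n+1})\longrightarrow\mathscr I\longrightarrow0.
\]
Take $c$ from Theorem~\ref{Fujita} for $\mathscr I\oplus\mathscr K$, and let $G\equiv eD$ with $e\ge c$. The vanishing of $H^1(X,\mathscr I(G))$ gives (i). The vanishing of $H^1(X,\mathscr K(G))$ gives
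\begin{equation}\label{division}
\{g\in H^0(G):g(Q)=0\}=\sum_{j=1}^ns_jH^0(G-D_j)+s_{n+1}^2H^0(G-2D_{n+1}).
\end{equation}

For (ii), put $F_m=\sum_{|\bb|=m}s^{\bb}H^0(A-D_{\bb})$, so that $F_m\subset V_m$ and $F_0=V_0$. Suppose that $F_m=V_m$ for some $m<N$, and let $f\in V_{m+1}$. Then $f$ is a sum of terms $s^{\bb}g$ with $|\bb|=m$. If such a term has $b_{n+1}>0$, apply \eqref{division} to its factor $s_{n+1}g$; here $e=N+c-m+1$. This rewrites the term as an element of $F_{m+1}$ plus terms of the same form with a smaller exponent of $s_{n+1}$. After finitely many steps,
\[
f\equiv\sum_{|\bb|=m,\ b_{n+1}=0}s^{\bb}w_{\bb}\pmod{F_{m+1}},\qquad w_{\bb}\in H^0(A-D_{\bb}).
\]
The sum on the right lies in $V_{m+1}$, and the monomials of degree $m$ in $s_1,\ldots,s_n$ are linearly independent in $\mathfrak m^m/\mathfrak m^{m+1}$. Hence every $w_{\bb}$ vanishes at $Q$. By \eqref{division} with $e=N+c-m$, each $s^{\bb}w_{\bb}$ lies in $F_{m+1}$, and so does $f$. Induction gives $F_N=V_N$, which is (ii).
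\end{proof}

\begin{remark}
The hypothesis $D^n>1$ enters only through \eqref{liouville}, and it cannot be dropped. If $D_1,D_2,D_3$ are distinct lines through a point $Q\in\mathbb P^2$, then every other $k$-rational line through $Q$ carries an infinite set of integral points.
\end{remark}

\section{Applications}\label{Application}

\begin{proof}[Proof of Corollary \ref{unit}]
Equation \eqref{uniteq} has degree one in $x_1,\ldots,x_n$, with coprime coefficients in $\bar k[x_0]$, so it is absolutely irreducible. Put $F_i=x_{n+1}^df_i(x_0/x_{n+1})$. The closure $X\subset\mathbb P^{n+1}$ of $Y$ is given by
\[
x_1F_1+\cdots+x_nF_n-x_{n+1}F_{n+1}=0.
\]
For $1\le i\le n+1$, let $D_i$ be the hyperplane section $x_i=0$ of $X$. Then $D_i^n=d+1>1$, and the only common point of the $D_i$ is $Q=[1:0:\cdots:0]$. In the chart $x_0=1$, the linear part of the equation at $Q$ is $a_1x_1+\cdots+a_nx_n-a_{n+1}x_{n+1}$, where $a_i\ne0$ is the leading coefficient of $f_i$. So $X$ is smooth at $Q$, and any $n$ of $x_1,\ldots,x_{n+1}$ are local parameters there. The solutions in question give points $[x_0:x_1:\cdots:x_n:1]$ that form a $(\sum_iD_i,S)$-integral set, and Theorem~\ref{main} applies.
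\end{proof}

\begin{remark}
In this proof $D_{n+1}$ is cut out in the hyperplane $x_{n+1}=0$ by $x_0^d(a_1x_1+\cdots+a_nx_n)=0$. It is reducible, and it is nonreduced when $d\ge2$. So the weaker hypotheses of Theorem~\ref{main} are already useful here.
\end{remark}

\end{document}
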